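\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\toro}{{\mathbb T}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\hs}{{\mathfrak h}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\di}{{\rm d}}
\newcommand{\sleq}{\preceq}
\newcommand{\norma}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic stability of breathers in a chain of weakly coupled
oscillators: a proof without normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
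We give a short proof of Bambusi's theorem on the asymptotic
stability, in energy space, of the breathers of a Klein--Gordon chain
with small coupling $\epsilon$. The breathers fill a graph over the
phase plane of the excited oscillator. The vertical distance from this
graph obeys a dispersive equation which can be estimated directly, and
the motion along the family is then controlled by conservation of
energy. No normal form, modulation equation or resolvent expansion is
needed. The argument also enlarges the allowed size of the
perturbation from $\epsilon^\delta$, $\delta>1/2$, to
$c\epsilon^{1/6}$, and bounds the drift of the action uniformly in
$\epsilon$.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the chain of oscillators whose energy is
\begin{equation}\label{ham}
H:=\sum_{k\in\Z}\left[\frac{p_k^2+q_k^2}2+V(q_k)\right]
+\frac\epsilon2\sum_{k\in\Z}(q_{k+1}-q_k)^2\ ,
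\end{equation}
with $V$ analytic and $V(q)=O(|q|^8)$. When $\epsilon=0$ one
oscillator can move while all the others stay at rest. For small
$\epsilon$ these motions continue to the breathers of MacKay and Aubry
\cite{MA94}, which are periodic in time and decay exponentially in
space.

Bambusi proved that breathers are stable over exponentially long times
\cite{Bam96}, and later that those of \eqref{ham} are asymptotically
stable \cite{Bam13}. We know of no other proof of the latter result.
Maeda and Yoneda \cite{MY21} gave a short proof of the analogous
statement for the discrete nonlinear Schr\"odinger equation; see
\cite{KPS09,CT09} for small solitons of that equation. Those solitons
are orbits of a symmetry group, whereas breathers are not.

Most of the work in \cite{Bam13} goes into a convergent infinite
sequence of canonical transformations. It produces coordinates in which
the breathers form a flat cylinder, and in which the time derivative of
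the action is quadratic in the transverse variables, hence integrable.
Here we show that the first property is available from an elementary,
non canonical, substitution, and that the second one is not needed.

\vskip10pt
Our proof has two steps. In the first one, let $x$ denote the state of
the zero-th oscillator and $\xi$ that of all the others. The implicit
function theorem gives the breathers and shows that they fill a graph
$\xi=g(x)$, with $g=O(\epsilon)$. We put
$$
\eta:=\xi-g(x)\ .
$$
The variable $\eta$ acts on $x$ through the coupling, of size
$\epsilon$, and $x$ acts back on $\eta$ through $\di g$, which is also
of size $\epsilon$. So, apart from a localized term of size
$\epsilon^2$ and a term of degree seven, $\eta$ solves the equation of
the linear chain pinned at the origin. This chain disperses at rate
$\epsilon$, and therefore the localized term is a small perturbation,
whatever $x(t)$ does.

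In the second step we show that $\eta$ scatters. We then \emph{define}
the breather to be compared with the solution at time $t$ as the one
whose energy is the total energy minus the quadratic energy of
$\eta(t)$. Its parameter varies by an amount quadratic in $\eta$, and it
converges because $\eta$ scatters. The linear theory is also shorter
than in \cite{Bam13}. Any integrable rate of local decay is enough, and
one integration by parts gives the rate $t^{-4/3}$. This replaces the
limiting absorption principle and the threshold expansions of
\cite{KKK}. Besides calculus in Banach spaces, we only quote van der
Corput's lemma and the Hardy--Littlewood--Sobolev inequality.

\vskip10pt
Several ingredients are borrowed. Continuation of periodic orbits at
fixed energy goes back to Poincar\'e; for networks see \cite{SM97}.
Pillet and Wayne \cite{PW97} measured the radiation from an invariant
graph in the case of small Schr\"odinger bound states. Cuccagna and
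Maeda \cite{CM21} used a well chosen profile to dispense with normal
forms. Recovering the final soliton from a conservation law is also a
familiar device for Schr\"odinger equations. The pinned chain as
reference dynamics is taken from \cite{Bam13}, and the $t^{-1/3}$ decay
from \cite{SK05}. The joint use of Strichartz and local decay norms
follows \cite{RS04,GNT04,Miz08,KPS09}, and relies on the argument of
Christ and Kiselev \cite{CK01}.

Section \ref{state} contains the statement. The first step is carried
out in Section \ref{graph} and the second in Section \ref{disp}.
Appendix \ref{app} states the two quoted inequalities and proves the
case of the Christ--Kiselev lemma that we use.

\section{Statement of the main result}\label{state}

We keep the notation of \cite{Bam13}. Let $x=(I,\alpha)$, with
$\alpha\in\toro:=\R/2\pi\Z$, be action angle variables of the zero-th
oscillator, so that
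$$
\frac{p_0^2+q_0^2}2+V(q_0)=\hs_0(I)\ ,\qquad \omega_0(I):=\hs_0'(I)\ .
$$
A phase point is written $\zeta=(x,\xi)$, with
$\xi=(p_k,q_k)_{k\neq0}$. For $\epsilon=0$ the circles
$\gamma_0(I):=\{I\}\times\toro\times\{0\}$ are periodic orbits.

Fix $\beta>0$. The spaces $\bl^r$, $1\le r\le\infty$, and $\bl^\pm$ are
defined by the norms
$$
\norma\xi_r^r:=\sum_{k\ne0}\big(|p_k|^r+|q_k|^r\big)\ ,\qquad
\norma\xi_\pm^2:=\sum_{k\ne0}\e^{\pm\beta|k|}\big(p_k^2+q_k^2\big)\ ,
$$
with the supremum for $r=\infty$. The scalar product of $\bl^2$ is
$\langle\cdot,\cdot\rangle$. We set
$$
\di_{\bl^r}(\zeta;\zeta'):=\max\big\{|I-I'|,\ |\alpha-\alpha'|,\
\norma{\xi-\xi'}_r\big\}\ ,
$$
and define $\di_+$ likewise. The distance between two orbits is the
Hausdorff distance. A pair $(q,r)$ is called admissible when
\begin{equation}\label{adm}
q\ge6\ ,\qquad r\ge2\ ,\qquad \frac1q+\frac1{3r}\le\frac16\ .
\end{equation}
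We write $\langle t\rangle:=\sqrt{1+t^2}$. The notation $a\sleq b$
stands for $a\le Cb$, where $C$ depends only on $V$, $\beta$ and the
constants in the hypotheses below. The symbol $O(\cdot)$ is uniform in
the same sense.

\begin{theorem}\label{main}
Let $V$ be analytic near zero, with $V(q)=O(|q|^8)$. Let
$0<\Delta_1<\Delta_2$ be such that the action angle variables, and with
them $\hs_0$, are real analytic on $[\Delta_1,\Delta_2]\times\toro$.
Suppose that, for some $C_{\omega_0}>0$,
\begin{equation}\label{nonres}
\left|\omega_0(I)-\frac1n\right|\ge C_{\omega_0}\ ,\qquad
\forall n\in\Z\setminus\{0\}\ ,\quad\forall I\in[\Delta_1,\Delta_2]\ .
\end{equation}
Then there are $\epsilon_*,c>0$ and an interval $K$, containing
$[\Delta_1,\Delta_2]$ in its interior, such that for
$0<\epsilon<\epsilon_*$ the system \eqref{ham} has a family of periodic
orbits $\gamma_\epsilon(\I)$, $\I\in K$, for which the following holds.
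\begin{itemize}
\item[i)] $\di_+(\gamma_\epsilon(\I);\gamma_0(\I))\sleq\epsilon$.
\item[ii)] If the initial datum $\zeta_0$ satisfies
\begin{equation}\label{datum}
\mu:=\inf_{\I\in[\Delta_1,\Delta_2]}
\di_{\bl^2}(\zeta_0;\gamma_\epsilon(\I))\le c\,\epsilon^{1/6}\ ,
\end{equation}
then the solution $\zeta(t)$ is global, and there is an analytic
function $\I:\R\to K$ such that
\begin{itemize}
\item[ii.1)] for every admissible pair $(q,r)$,
$$
\norma{\di_{\bl^r}\big(\zeta(\cdot);\gamma_\epsilon(\I(\cdot))\big)}_{L^q(\R)}
\sleq\epsilon^{-1/q}\mu\ ;
$$
\item[ii.2)] $|\I(t)-\I(0)|\sleq\mu^2$ for all $t$, and the limits
$\I_\pm:=\lim_{t\to\pm\infty}\I(t)$ exist.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{Bam13}. There the bound in i) is
$\epsilon^{1/2}$, the bound in ii.2) is $\mu^2\epsilon^{-1/2}$, and the
hypothesis is $\mu<\epsilon^\delta$ with $\delta>1/2$, which implies
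\eqref{datum} for small $\epsilon$.
\end{remark}

\begin{remark}
The family has to extend slightly beyond $[\Delta_1,\Delta_2]$, as it
implicitly does in \cite{Bam13}, because a breather with parameter just
above $\Delta_2$ satisfies \eqref{datum}.
\end{remark}

\section{Construction of the breathers and coordinates close to them}
\label{graph}

\subsection{Statement}

Letting $n\to\infty$ in \eqref{nonres} shows that $\omega_0\ne0$. So we
can fix $\rho>0$ such that, with
$$
K_j:=[\Delta_1-j\rho,\Delta_2+j\rho]\ ,
$$
the action angle variables are analytic on $K_4\times\toro$, and
\begin{equation}\label{nonres2}
\omega_0(I)\ne0\ ,\qquad 1/\omega_0(I)\notin\Z\ ,\qquad\forall I\in K_4\ .
\end{equation}
In particular $\hs_0$ has an analytic, Lipschitz inverse on
$\hs_0(K_4)$. We take $K:=K_3$ and $D:=K_2\times\toro$. We also fix
$\sigma\in(0,1]$ such that $V$ is holomorphic near the closed disc of
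radius $2\sigma$. From now on $\epsilon$ is assumed small.

Write $q_0=Q(x)$ and $\lambda(\xi):=q_1+q_{-1}$. On sequences indexed
by $k\ne0$ define
$$
(Bq)_k:=q_k-\epsilon(q_{k+1}+q_{k-1}-2q_k)\ ,
$$
where in this formula $q_0$ is replaced by $0$. Set
$$
M(p,q):=(p,Bq)\ ,\qquad A(p,q):=(-Bq,p)\ ,\qquad
H_L(\xi):=\tfrac12\langle M\xi,\xi\rangle\ .
$$
Thus $H_L$ is the energy of the linear chain pinned at the origin, and
$A$ is its vector field. One has
\begin{equation}\label{ham2}
H=\hs_0(I)+\epsilon Q(x)^2-\epsilon Q(x)\lambda(\xi)+H_L(\xi)
+\sum_{k\ne0}V(q_k)\ ,
\end{equation}
and the equations of motion are
\begin{align}
\label{eqx}
\dot x&=v(x)+\epsilon\lambda(\xi)h(x)\ ,\\
\label{eqxi}
\dot\xi&=A\xi+N(\xi)+\epsilon Q(x){\bf e}\ .
\end{align}
Here $v$ and $h$ are the Hamiltonian vector fields of
$\hs_0+\epsilon Q^2$ and of $-Q$, and $N(\xi):=(-V'(q_k),0)_{k\ne0}$.
The only nonzero entries of ${\bf e}$ are $p_1=p_{-1}=1$. Pointwise
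multiplication and shifts are bounded in $\bl^2$ and in $\bl^+$. Hence,
in either space, $H$ and the right hand sides above are analytic in
$(\epsilon,x,\xi)$ for $\xi$ near the closed ball of radius $2\sigma$.

\begin{theorem}\label{coord}
There are periodic orbits $\gamma_\epsilon(\I)$, $\I\in K_3$, and
analytic maps $\J:D\to K_3$ and $g:D\to\bl^+$ with the following
properties.
\begin{itemize}
\item[i)] The orbit $\gamma_\epsilon(\I)$ has energy $\hs_0(\I)$, and
$$
\gamma_\epsilon(\I)=\big\{(a(\I,\alpha),\alpha,u(\I,\alpha)):
\alpha\in\toro\big\}\ ,
$$
where $(a-\I,u)=O(\epsilon)$ in $C^1(K_3\times\toro,\R\times\bl^+)$.
\item[ii)] For $x\in D$, one has $(x,\xi)\in\gamma_\epsilon(\I)$ if and
only if $\I=\J(x)$ and $\xi=g(x)$. Moreover $(\J-I,g)=O(\epsilon)$ in
$C^1(D,\R\times\bl^+)$.
\item[iii)] Put $\eta:=\xi-g(x)$ and
$\U:=\{x\in D,\ \norma\eta_2\le\sigma\}$. Along any solution in $\U$,
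\begin{equation}\label{eqeta}
\dot\eta=A\eta+F+G\ ,
\end{equation}
where
\begin{equation}\label{FG}
\norma F_+\sleq\epsilon^2\norma\eta_-\ ,\qquad
\norma G_2\sleq\norma\eta_\infty^6\norma\eta_2\ .
\end{equation}
\item[iv)] On $\U$,
\begin{equation}\label{energy}
\big|H-\hs_0(\J(x))-H_L(\eta)\big|\sleq\norma\eta_\infty\ .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{coord}}

\noindent{\it Proof of i).} We work in $\bl^+$, fix the energy, and use
$\alpha$ as time. At $\epsilon=0$, $\xi=0$ one has $H=\hs_0(I)$ and
$\partial_IH=\omega_0\ne0$. By the implicit function theorem, for small
$(\epsilon,\xi)$ the equation $H=\hs_0(\I)$ has an analytic solution
$$
I=\Phi(\epsilon,\I,\alpha,\xi)\ ,\qquad\Phi(0,\I,\alpha,0)=\I\ .
$$
Here and below, compactness and local uniqueness make the construction
uniform in $(\I,\alpha)\in K_3\times\toro$. On this piece of the energy
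surface $\dot\alpha=\partial_IH\neq0$, so the orbits are given by the
solutions of
\begin{equation}\label{reduced}
\frac{\di\xi}{\di\alpha}=
\left.\frac{A\xi+N(\xi)+\epsilon Q(x){\bf e}}{\partial_IH}
\right|_{I=\Phi(\epsilon,\I,\alpha,\xi)}\ .
\end{equation}
This is an analytic differential equation in $\bl^+$, $2\pi$-periodic
in $\alpha$. For $\epsilon=0$ it has the solution $\xi\equiv0$, at which
its linearization is
$$
\frac{\di}{\di\alpha}(p,q)=\frac1{\omega_0(\I)}(-q,p)\ .
$$
So the period map $P(\epsilon,\I,\cdot):\xi(0)\mapsto\xi(2\pi)$ is
defined and jointly analytic for small $(\epsilon,\xi)$, and
$P(0,\I,0)=0$. Its differential $\di_\xi P(0,\I,0)$ rotates each plane
$(p_k,q_k)$ by the same angle $2\pi/\omega_0(\I)$. By \eqref{nonres2}
this angle is not in $2\pi\Z$, so $1-\di_\xi P(0,\I,0)$ has a bounded
inverse.

The implicit function theorem now gives a fixed point of $P$, analytic
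in $(\epsilon,\I)$ and equal to zero at $\epsilon=0$. Let
$u(\I,\alpha)$ be the corresponding periodic solution of
\eqref{reduced}, and let $a:=\Phi(\epsilon,\I,\alpha,u)$. The map
$(a-\I,u)$ is analytic in $(\epsilon,\I,\alpha)$ and vanishes at
$\epsilon=0$. Hence it is $O(\epsilon)$ in $C^1$.

\medskip
\noindent{\it Proof of ii).} By i), for each $\alpha$ the map
$\I\mapsto a(\I,\alpha)$ is a diffeomorphism of $K_3$ onto an interval
containing $K_2$, and it is $O(\epsilon)$ close to the identity in
$C^1$. Let $\J(\cdot,\alpha)$ be its inverse, and put
$g(x):=u(\J(x),\alpha)$. The estimates follow from i) and the chain
rule.

\medskip
\noindent{\it Proof of iii).} Through each point of the graph $\xi=g(x)$
passes an orbit which, over $D$, lies in the graph. So the vector field
is tangent to the graph:
$$
\di g(x)\big[v(x)+\epsilon\lambda(g(x))h(x)\big]
=Ag(x)+N(g(x))+\epsilon Q(x){\bf e}\ .
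$$
Insert \eqref{eqx} and \eqref{eqxi} in
$\dot\eta=\dot\xi-\di g(x)\dot x$ and use this identity. The result is
\begin{equation}\label{exact}
\dot\eta=A\eta-\epsilon\lambda(\eta)\,\di g(x)h(x)
+\big[N(g(x)+\eta)-N(g(x))\big]\ .
\end{equation}
Since $|\lambda(\eta)|\sleq\norma\eta_-$ and
$\norma{\di g(x)h(x)}_+\sleq\epsilon$, the second term satisfies the
bound required of $F$.

For the square bracket, let $y_k$ and $z_k$ be the $q$-components of
$g(x)$ and of $\eta$. Then
$W_k:=V'(y_k+z_k)-V'(y_k)$ satisfies $|W_k|\sleq(y_k^6+z_k^6)|z_k|$.
Split it as
$$
W_k=\frac{y_k^6}{y_k^6+z_k^6}W_k+\frac{z_k^6}{y_k^6+z_k^6}W_k\ ,
$$
with both terms equal to zero if $y_k=z_k=0$. By ii),
$|y_k|\sleq\epsilon\e^{-\beta|k|/2}$. So the first term is
$O(\epsilon^6\e^{-3\beta|k|}|z_k|)$, and we include its contribution in
$F$. The second term is $O(|z_k|^7)$, and it gives $G$.

\medskip
\noindent{\it Proof of iv).} By i) and ii), $H(x,g(x))=\hs_0(\J(x))$.
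Thus \eqref{ham2} gives
$$
H-\hs_0(\J(x))-H_L(\eta)=\langle Mg,\eta\rangle-\epsilon Q\lambda(\eta)
+\sum_{k\ne0}\big[V(y_k+z_k)-V(y_k)\big]\ .
$$
The first two terms on the right are $O(\epsilon\norma\eta_\infty)$,
because $\norma{Mg}_1\sleq\norma g_+\sleq\epsilon$. The sum is bounded
by a constant times
$\sum_k(|y_k|^7+|z_k|^7)|z_k|\le
(\norma g_2^7+\norma\eta_2^7)\norma\eta_\infty$. \qed

\section{Dispersive estimates}\label{disp}

Let $S(t):=\e^{tA}$ be the flow of the pinned linear chain. It preserves
$H_L$, and hence the symmetric form $\langle M\xi,\xi'\rangle$. On each
of the spaces $\bl^r$ and $\bl^\pm$ one has $M=1+O(\epsilon)$, so $M$ and
$M^{-1}$ are uniformly bounded there. In particular
\begin{equation}\label{l2}
\norma{S(t)\xi}_2\sleq\norma\xi_2\ .
\end{equation}

\subsection{Linear decay estimates}

\begin{lemma}\label{decay}
For all $t\in\R$,
\begin{equation}\label{dec}
\norma{S(t)\xi}_\infty\sleq\langle\epsilon t\rangle^{-1/3}\norma\xi_1\ ,
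\qquad
\norma{S(t)\xi}_-\sleq\langle\epsilon t\rangle^{-4/3}\norma\xi_+\ .
\end{equation}
\end{lemma}

\begin{proof}
The two half chains are decoupled and are mirror images of each other,
so we consider only sites $j,k\ge1$. The sine transform turns $B$ into
multiplication by $\nu^2$, where
$\nu(\theta):=\sqrt{1+2\epsilon(1-\cos\theta)}$. Hence $S(t)$ has the
kernel
$$
S_{jk}(t)=\frac1\pi\int_{-\pi}^\pi
\begin{pmatrix}\cos t\nu&-\nu\sin t\nu\\
\nu^{-1}\sin t\nu&\cos t\nu\end{pmatrix}
\sin j\theta\,\sin k\theta\,\di\theta\ .
$$
Its entries are linear combinations of $\Theta(t)$ and $\Theta(-t)$,
where
$$
\Theta(t):=\int_{-\pi}^\pi\e^{\im t\nu}\nu^l\sin j\theta\,\sin k\theta\,
\di\theta\ ,\qquad l\in\{-1,0,1\}\ .
$$
We claim that
\begin{equation}\label{kernel}
|\Theta(t)|\sleq\langle\epsilon t\rangle^{-1/3}\ ,\qquad
|\Theta(t)|\sleq j^3k^2\langle\epsilon t\rangle^{-4/3}\ .
\end{equation}
The first bound gives the first estimate in \eqref{dec}. The second
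gives the other by the Cauchy--Schwarz inequality, since
$\sum_{j,k}j^6k^4\e^{-\beta(j+k)}<\infty$.

Both bounds are trivial for $|\epsilon t|\le1$, so let $|\epsilon t|>1$.
One has
$$
\nu'=\frac{\epsilon\sin\theta}\nu\ ,\qquad
\nu''=\epsilon\cos\theta+O(\epsilon^2)\ ,\qquad
\nu'''=-\epsilon\sin\theta+O(\epsilon^2)\ .
$$
Cut $[-\pi,\pi]$ at the odd multiples of $\pi/4$. On each piece either
$|\nu''|\ge\epsilon/2$ throughout or $|\nu'''|\ge\epsilon/2$
throughout. So Lemma \ref{vdc} gives, for smooth $\psi$ and uniformly in
$n\in\Z$,
\begin{equation}\label{osc}
\left|\int_{-\pi}^\pi\e^{\im(t\nu+n\theta)}\psi\,\di\theta\right|
\sleq|\epsilon t|^{-1/3}\norma\psi_{C^1}\ .
\end{equation}
Writing the sines as exponentials and taking $\psi=\nu^l$, we get the
first bound in \eqref{kernel}.

For the second, note that
$$
U_j(\theta):=\frac{\sin j\theta}{\sin\theta}
=\sum_{n=0}^{j-1}\e^{\im(j-1-2n)\theta}
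$$
satisfies $\norma{U_j}_{C^2}\sleq j^3$, and that
$\e^{\im t\nu}\sin\theta=(\im\epsilon t)^{-1}\nu\,\partial_\theta\e^{\im t\nu}$.
We integrate by parts. By periodicity there are no boundary terms, and
$$
\Theta(t)=\frac\im{\epsilon t}\int_{-\pi}^\pi\e^{\im t\nu}\,
\partial_\theta\big(\nu^{l+1}U_j\sin k\theta\big)\,\di\theta\ .
$$
The new amplitude has $C^1$ norm $O(j^3k^2)$, and \eqref{osc} with $n=0$
concludes the proof.
\end{proof}

\subsection{Strichartz estimates}

In this subsection the time norms are taken on $[0,T]$, and the
constants do not depend on $T$. A single norm will be enough:
$$
\tn\eta_T:=\sup_{0\le t\le T}\norma{\eta(t)}_2
+\epsilon^{1/6}\norma\eta_{L^6\bl^\infty}
+\epsilon^{1/2}\norma\eta_{L^2\bl^-}\ .
$$

\begin{lemma}\label{stri}
For $0\le t_1\le t_2\le T$,
\begin{equation}\label{dual}
\norma{\int_{t_1}^{t_2}S(-s)F(s)\,\di s}_2
\sleq\epsilon^{-1/2}\norma F_{L^2([t_1,t_2],\bl^+)}\ .
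\end{equation}
Moreover, every solution of $\dot\eta=A\eta+F+G$ satisfies
\begin{equation}\label{linear}
\tn\eta_T\sleq\norma{\eta(0)}_2+\epsilon^{-1/2}\norma F_{L^2\bl^+}
+\norma G_{L^1\bl^2}\ .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the usual $TT^*$ argument. If
$w_f:=\int_0^TS(-s)f(s)\,\di s$, then
$$
\norma{w_f}_2^2\sleq\langle Mw_f,w_f\rangle
=\int_0^T\!\!\int_0^T\langle MS(t-s)f(s),f(t)\rangle\,\di s\,\di t\ .
$$
We bound the right hand side in two ways. The first estimate in
\eqref{dec} and Lemma \ref{hls} give
$\norma{w_f}_2\sleq\epsilon^{-1/6}\norma f_{L^{6/5}\bl^1}$. The second
estimate in \eqref{dec}, Young's inequality and
\begin{equation}\label{integrable}
\int_\R\langle\epsilon t\rangle^{-4/3}\di t\sleq\epsilon^{-1}
\end{equation}
give $\norma{w_f}_2\sleq\epsilon^{-1/2}\norma f_{L^2\bl^+}$, which
contains \eqref{dual}. Now
$\int_0^T\langle MS(t)\xi,f(t)\rangle\,\di t=\langle M\xi,w_f\rangle$. So
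the two bounds on $w_f$, duality and \eqref{l2} yield
\begin{equation}\label{homog}
\tn{S(\cdot)\xi}_T\sleq\norma\xi_2\ .
\end{equation}

By Duhamel's formula,
$$
\eta(t)=S(t)\eta(0)+\int_0^T{\bf 1}_{s<t}\,S(t)S(-s)G(s)\,\di s+S(t)w(t)\ ,
$$
where $w(t):=\int_0^tS(-s)F(s)\,\di s$. The first two terms are
controlled by \eqref{homog} and Minkowski's inequality.

For the last term we may assume $\norma F_{L^2\bl^+}=\epsilon^{1/2}$,
and we must show that $\tn{Sw}_T\sleq1$. By \eqref{dec},
\eqref{integrable} and Young's inequality,
$\norma{Sw}_{L^2\bl^-}\sleq\epsilon^{-1/2}$. By \eqref{dual},
$$
\norma{w(t)-w(s)}_2\sleq|\kappa(t)-\kappa(s)|^{1/2}\ ,\qquad
\kappa(t):=\frac1\epsilon\int_0^t\norma{F(\tau)}_+^2\,\di\tau\in[0,1]\ .
$$
With $s=0$ this gives $\norma{S(t)w(t)}_2\sleq1$. Together with
\eqref{homog} and Lemma \ref{ck}, it also gives
$\norma{Sw}_{L^6\bl^\infty}\sleq\epsilon^{-1/6}$.
\end{proof}

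\subsection{Nonlinear estimates}

\begin{lemma}\label{nonlin}
Assume \eqref{datum}, with $c$ and $\epsilon$ small enough. Then the
solution stays in $\U$ for all $t\in\R$, with $I(t)\in K_1$, and
\begin{equation}\label{bounds}
\sup_{t\in\R}\norma{\eta(t)}_2\sleq\mu\ ,\qquad
\norma\eta_{L^6(\R,\bl^\infty)}\sleq\epsilon^{-1/6}\mu\ .
\end{equation}
Moreover the limits $\eta_\pm:=\lim_{t\to\pm\infty}S(-t)\eta(t)$ exist in
$\bl^2$.
\end{lemma}

\begin{proof}
We treat $t\ge0$; the argument for $t\le0$ is the same. By compactness
the infimum in \eqref{datum} is attained. By Theorem \ref{coord}, i) and
ii), it is attained at a point $(x_*,g(x_*))$ whose action is within
$O(\epsilon)$ of $K_0$. Hence $I(0)$ is within $O(\epsilon+\mu)$ of
$K_0$, and
$$
\norma{\eta(0)}_2\le\norma{\xi(0)-g(x_*)}_2+\norma{g(x_*)-g(x(0))}_2
\le2\mu\ .
$$
So $\zeta_0$ is an interior point of $\U$. If $\mu=0$ the solution is a
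breather and $\eta\equiv0$, so assume $\mu>0$. The vector field is
analytic near $\U$ and bounded on it. Therefore the solution exists up
to the first time $T_*\le\infty$ at which it reaches the boundary of
$\U$.

For $T<T_*$ let $Y(T):=\tn\eta_T$. By \eqref{FG}, on $[0,T]$,
\begin{equation}\label{sources}
\epsilon^{-1/2}\norma F_{L^2\bl^+}\sleq\epsilon\,Y(T)\ ,\qquad
\norma G_{L^1\bl^2}\sleq\epsilon^{-1}Y(T)^7\ .
\end{equation}
So \eqref{linear} gives, with some constant $C_0\ge1$,
$$
Y(T)\le C_0\big(\mu+\epsilon Y(T)+\epsilon^{-1}Y(T)^7\big)\ .
$$
If $Y(T)$ were equal to $3C_0\mu$, then dividing by $Y(T)$ and using
$\mu^6\le c^6\epsilon$ we would get
$$
1\le\tfrac13+C_0\epsilon+C_0(3C_0c)^6\ ,
$$
which is false for small $c$ and $\epsilon$. Since $Y$ is continuous and
$Y(0)\le2\mu$, we conclude that $Y(T)<3C_0\mu$ for all $T<T_*$. In
particular $\norma{\eta(t)}_2\le\sigma/2$ on $[0,T_*)$.

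Since $H$ is conserved, \eqref{energy} now shows that $\hs_0(\J(x(t)))$
varies by $O(\mu)$ on $[0,T_*)$. Hence $\J(x(t))$ varies by $O(\mu)$ and
$I(t)$ by $O(\epsilon+\mu)$, so that $I(t)\in K_1$. The solution thus
stays away from the boundary of $\U$. It follows that $T_*=\infty$ and
that \eqref{bounds} holds.

Finally, \eqref{sources} gives $F\in L^2(\R_+,\bl^+)$ and
$G\in L^1(\R_+,\bl^2)$. By \eqref{dual} and \eqref{l2},
$$
S(-t)\eta(t)=\eta(0)+\int_0^tS(-s)\big[F(s)+G(s)\big]\di s
$$
satisfies the Cauchy criterion in $\bl^2$ as $t\to+\infty$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Item i) is contained in
Theorem \ref{coord}, i). For item ii), define $\I(t)$ by
\begin{equation}\label{defI}
\hs_0(\I(t))=H(\zeta_0)-H_L(\eta(t))\ .
\end{equation}
By \eqref{energy} and conservation of energy, the right hand side
differs from $\hs_0(\J(x(t)))$ by $O(\norma{\eta(t)}_\infty)=O(\mu)$.
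Also $\J(x(t))\in K_2$, because $I(t)\in K_1$. So \eqref{defI} has a
unique solution in $K_3$, and
\begin{equation}\label{IJ}
|\I(t)-\J(x(t))|\sleq\norma{\eta(t)}_\infty\ .
\end{equation}
The function $\I(t)$ is analytic, since $\zeta(t)$ solves an analytic
differential equation and $g$, $H_L$, $\hs_0^{-1}$ are analytic.

By \eqref{bounds}, $0\le H_L(\eta(t))\sleq\mu^2$. By Lemma \ref{nonlin},
$$
H_L(\eta(t))=H_L(S(-t)\eta(t))\longrightarrow H_L(\eta_\pm)\ ,\qquad
t\to\pm\infty\ .
$$
In view of \eqref{defI}, these two facts prove ii.2), with
$\hs_0(\I_\pm)=H(\zeta_0)-H_L(\eta_\pm)$.

To prove ii.1), write
$\zeta(t)=(a(\J,\alpha),\alpha,u(\J,\alpha)+\eta)$, where $\J=\J(x(t))$.
Compare it with the point of $\gamma_\epsilon(\I(t))$ which has the same
angle. Since $a$ and $u$ are uniformly Lipschitz, \eqref{IJ} gives
$$
\di_{\bl^r}\big(\zeta(t);\gamma_\epsilon(\I(t))\big)
\sleq\norma{\eta(t)}_r+|\I(t)-\J|\sleq\norma{\eta(t)}_r\ .
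$$
The last condition in \eqref{adm} reads $1-2/r\ge6/q$. As
$\norma\eta_\infty\le\norma\eta_2$, it follows that
$$
\norma\eta_r\le\norma\eta_2^{2/r}\norma\eta_\infty^{1-2/r}
\le\norma\eta_2^{1-6/q}\norma\eta_\infty^{6/q}\ .
$$
By \eqref{bounds}, the $L^q(\R)$ norm of the right hand side is at most a
constant times
$\mu^{1-6/q}(\epsilon^{-1/6}\mu)^{6/q}=\epsilon^{-1/q}\mu$. \qed

\appendix
\section{Technical lemmas for the dispersive estimates}\label{app}

The first two lemmas are classical; see \cite{Stein}, Chapter VIII,
\S1.2 and \S4.2 respectively.

\begin{lemma}[van der Corput]\label{vdc}
Let $\varphi$ and $\psi$ be smooth on $[\theta_1,\theta_2]$, with
$\varphi$ real. If $|\varphi^{(m)}|\ge\Lambda>0$ on this interval for
some $m\ge2$, then
$$
\left|\int_{\theta_1}^{\theta_2}\e^{\im\varphi}\psi\,\di\theta\right|
\le c_m\Lambda^{-1/m}\left(|\psi(\theta_2)|
+\int_{\theta_1}^{\theta_2}|\psi'|\,\di\theta\right)\ ,
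$$
where $c_m$ depends only on $m$.
\end{lemma}

\begin{lemma}[Hardy--Littlewood--Sobolev]\label{hls}
Convolution with $|t|^{-1/3}$ is bounded from $L^{6/5}(\R)$ to
$L^6(\R)$.
\end{lemma}

The last lemma is a case of the argument of \cite{CK01}, which we write
with step functions in the manner of \cite{KT05}.

\begin{lemma}\label{ck}
Suppose that
$\norma{S(\cdot)\xi}_{L^6([0,T],\bl^\infty)}\le\Lambda\norma\xi_2$ for
all $\xi\in\bl^2$. Let $\kappa:[0,T]\to[0,1]$ be continuous and
nondecreasing, with $\kappa(0)=0$. Let $w:[0,T]\to\bl^2$ satisfy $w(0)=0$
and $\norma{w(t)-w(s)}_2\sleq|\kappa(t)-\kappa(s)|^{1/2}$. Then
$\norma{S(\cdot)w(\cdot)}_{L^6([0,T],\bl^\infty)}\sleq\Lambda$.
\end{lemma}

\begin{proof}
For $n\ge0$ let $\tau_n(t)$ be the first time at which $\kappa$ takes the
value $2^{-n}\lfloor2^n\kappa(t)\rfloor$. Put $w_n:=w\circ\tau_n$ and
$w_{-1}:=0$. Then $\norma{w(t)-w_n(t)}_2\sleq2^{-n/2}$ for all $n\ge-1$,
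so $w=\sum_{n\ge0}(w_n-w_{n-1})$, with uniform convergence.

The difference $w_n-w_{n-1}$ depends on $t$ only through
$\lfloor2^n\kappa(t)\rfloor$. So it takes at most $2^n+1$ values, each of
norm $O(2^{-n/2})$. Applying the hypothesis to each value, we get
$$
\int_0^T\norma{S(t)\big(w_n(t)-w_{n-1}(t)\big)}_\infty^6\di t
\sleq2^n\Lambda^62^{-3n}\ .
$$
The sixth roots are $O(\Lambda2^{-n/3})$, and their sum is $O(\Lambda)$.
\end{proof}

\end{document}
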